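\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{Proof}[1]{\par\medskip\noindent{\bf #1.} }{\hfill$\scriptstyle\blacksquare$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hash}{\scriptscriptstyle\#}

\title{The empirical Petty projection inequality via one extra column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paouris, Pivovarov and Tatarko proved an empirical Petty projection inequality for mixed projection bodies of random convex sets. We give a short proof of their theorem. The point at which the polar projection body is tested is appended to the random matrix as one more column, and the theorem becomes a single instance of the Rogers--Brascamp--Lieb--Luttinger inequality. The same argument covers non-radial measures and all positive integer moments.
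\end{abstract}

\section{Introduction}

\subsection{Petty's inequality and its empirical forms}

Let $K$ be a convex body in $\R^n$, $n\geq 2$, and let $K^*$ be the centered Euclidean ball of the same volume. Petty \cite{Petty} proved that the polar projection bodies of these two sets satisfy
\begin{equation}\label{eq:Petty}
  |\Pi^{\circ}(K)|\leq |\Pi^{\circ}(K^*)|.
\end{equation}
This is an affine strengthening of the isoperimetric inequality. Lutwak \cite{Lutwak} extended it to mixed projection bodies, and E.~Milman and Yehudayoff \cite{MY} to all affine quermassintegrals; see \cite[\S 10.9]{Schneider} for background.

Many inequalities of this kind already hold for sets built from finitely many random points. This was shown for centroid bodies in \cite{PP12} and for polar bodies in \cite{CEFPP}; the subject is surveyed in \cite{PP17}. Paouris, Pivovarov and Tatarko \cite{PPT} obtained the corresponding form of \eqref{eq:Petty}, and Mar\'in Sola \cite{MS} adapted their method to higher-order projection bodies. The purpose of this note is to simplify the proof of the main theorem of \cite{PPT}.

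\subsection{Inequalities for random mixed projection bodies}

Let $f_1,\ldots,f_m$ be probability densities on $\R^n$, with symmetric decreasing rearrangements $f_1^*,\ldots,f_m^*$. We denote by $\bm X$ an $n\times m$ random matrix whose columns are independent and have densities $f_1,\ldots,f_m$. The matrix $\bm X^{\hash}$ is formed in the same way from $f_1^*,\ldots,f_m^*$.

\begin{theorem}[Paouris--Pivovarov--Tatarko]\label{thm:main}
Let $C_1,\ldots,C_{n-1}\subseteq\R^m$ be non-empty compact convex sets, and let $\nu$ be a measure on $\R^n$ with a radial, decreasing density. Then
\begin{equation*}
  \E\,\nu\bigl(\Pi^{\circ}(\bm XC_1,\ldots,\bm XC_{n-1})\bigr)
  \leq
  \E\,\nu\bigl(\Pi^{\circ}(\bm X^{\hash}C_1,\ldots,\bm X^{\hash}C_{n-1})\bigr).
\end{equation*}
\end{theorem}

The measure $\nu$ may be infinite, and the expectations take values in $[0,\infty]$. Nothing is assumed about the dimensions or relative position of the $C_i$, so every block arrangement in \cite{PPT} is included. If each $C_i$ is the simplex $\operatorname{conv}\{e_1,\ldots,e_m\}$ and the columns are uniform in $K$, then $\bm XC_i$ is a random polytope in $K$. Letting $m\to\infty$ recovers \eqref{eq:Petty}, as explained in \cite{PPT}.

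Our proof also gives the following extension, in which $\nu$ has no symmetry or monotonicity.

\begin{theorem}\label{thm:ext}
Let $C_1,\ldots,C_{n-1}$ be as above. Let $\nu$ have an integrable density $\rho$, and let $\nu^*$ have density $\rho^*$. Then for every integer $k\geq1$,
\begin{equation*}
  \E\Bigl[\nu\bigl(\Pi^{\circ}(\bm XC_1,\ldots,\bm XC_{n-1})\bigr)^k\Bigr]
  \leq
  \E\Bigl[\nu^*\bigl(\Pi^{\circ}(\bm X^{\hash}C_1,\ldots,\bm X^{\hash}C_{n-1})\bigr)^k\Bigr].
\end{equation*}
\end{theorem}

\subsection{Comparison with earlier proofs}

The proof in \cite{PPT} draws on \cite[\S 8.2]{MY}. It fixes a direction $u$ and writes the variable $y$ of the measure $\nu$ as $y'+su$. Then $s$ is integrated out by the Pr\'ekopa--Leindler inequality, which requires $\nu$ to be log-concave. This leaves an integral over $y'$ of quasi-concave functions, and such an integral need not be quasi-concave. The rearrangement inequality is therefore not applied as stated: its Steiner symmetrization step is run for each $y'$ and then iterated over directions. General $\nu$ are reached by a final decomposition into log-concave measures. The argument in \cite{MS} follows the same scheme with the Borell--Brascamp--Lieb inequality. We know of no other proof.

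Here $y$ is never integrated out. The segment $[0,y]$ is itself a linear image of a fixed convex set, so $y$ can be treated as column number $m+1$, with the density of $\nu$ in the role of $f_{m+1}$. This removes the Pr\'ekopa--Leindler step, the reduction to log-concave measures and the need to rerun the symmetrization. No cases have to be distinguished according to the position of the $C_i$.

The two remaining ingredients are classical and are also used in \cite{PPT}. One is Shephard's convexity of mixed volumes \cite{Shephard}; the joint convexity in the matrix and in $y$ that it yields was observed in \cite{PPT}. The other is Christ's form \cite{Christ} of the inequality of Rogers \cite{Rogers} and Brascamp, Lieb and Luttinger \cite{BLL}. Our contribution is the way they are combined. In a related spirit, Haddad and Ludwig \cite{HL} obtain fractional Petty inequalities by rearranging an auxiliary star body in Riesz's inequality.

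The proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:convex} and the first paragraphs of \S\ref{sec:proof}. For completeness, \S\ref{sec:RBLL} proves the classical rearrangement inequality as well. The note therefore depends only on basic properties of mixed volumes and the Brunn--Minkowski inequality.

\section{Preliminaries}

\subsection{Mixed volumes and projection bodies}

Lebesgue measure in any dimension is written $|\cdot|$, and $B_2^n$ is the closed Euclidean unit ball. We use the following facts about the mixed volume $V(K_1,\ldots,K_n)$ of non-empty compact convex sets in $\R^n$; see \cite[\S\S 5.1, 5.3]{Schneider}. It is non-negative and continuous, and it is increasing and Minkowski linear in each argument. It does not change if one linear map of determinant $\pm1$ is applied to all arguments. Finally, for $u\in S^{n-1}$,
\begin{equation}\label{eq:proj}
  nV(K_1,\ldots,K_{n-1},[0,u])=v(P_{u^\perp}K_1,\ldots,P_{u^\perp}K_{n-1}),
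\end{equation}
where $P_{u^\perp}$ is the orthogonal projection onto $u^\perp$ and $v$ is the mixed volume in $u^\perp$.

Since $[0,y+z]\subseteq[0,y]+[0,z]$, the function
\begin{equation*}
  h_{\Pi(K_1,\ldots,K_{n-1})}(y)=nV(K_1,\ldots,K_{n-1},[0,y]),\qquad y\in\R^n,
\end{equation*}
is sublinear. It is the support function of the mixed projection body $\Pi(K_1,\ldots,K_{n-1})$, whose polar is the possibly unbounded set
\begin{equation}\label{eq:polar}
  \Pi^{\circ}(K_1,\ldots,K_{n-1})=\{y\in\R^n: nV(K_1,\ldots,K_{n-1},[0,y])\leq1\}.
\end{equation}
When all the $K_i$ equal $K$, this is $\Pi^{\circ}(K)$.

\subsection{Rearrangements}

For a Borel set $A\subseteq\R^n$ of finite measure, $A^*$ denotes the centered open ball with $|A^*|=|A|$. For an integrable Borel function $f\geq0$ we have
\begin{equation}\label{eq:layer}
  f=\int_0^\infty \mathbf 1_{\{f>s\}}\,ds,
  \qquad\text{and we set}\qquad
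  f^*=\int_0^\infty \mathbf 1_{\{f>s\}^*}\,ds.
\end{equation}
If $f$ is radial and decreasing, then $f^*=f$ almost everywhere.

\section{Steiner convexity and rearrangement}

We identify $(\R^n)^N$ with the space of $n\times N$ matrices $x=[x_1\cdots x_N]$. For $u\in\R^n$ and $t\in\R^N$, the matrix $ut^T$ has columns $t_1u,\ldots,t_Nu$. Call a closed set $L\subseteq(\R^n)^N$ \emph{Steiner convex} if, for all $u\in S^{n-1}$ and $\omega\in(u^\perp)^N$, the fiber
\begin{equation*}
  L_{u,\omega}=\{t\in\R^N:\ \omega+ut^T\in L\}
\end{equation*}
is convex and origin-symmetric. Empty fibers are allowed.

\subsection{Mixed volumes of linear images}

The next lemma is Shephard's theorem on shadow systems \cite{Shephard}, with his argument written for matrices.

\begin{lemma}\label{lem:convex}
Let $C_1,\ldots,C_n\subseteq\R^N$ be non-empty compact convex sets and put $\Phi(x)=V(xC_1,\ldots,xC_n)$. Then $\{\Phi\leq\alpha\}$ is Steiner convex for every $\alpha\geq0$.
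\end{lemma}

\begin{Proof}{Proof}
The set is closed because $\Phi$ is continuous. Its fibers are symmetric because the reflection in $u^\perp$ preserves mixed volumes and takes $\omega+ut^T$ to $\omega-ut^T$. For their convexity, it suffices to show that $\lambda\mapsto\Phi(x+\lambda ut^T)$ is convex for all $x$, $u$ and $t$.

Let $K_i=\{(xc,\langle t,c\rangle):c\in C_i\}\subseteq\R^n\times\R$. The shear $T(z,r)=(z+\lambda ru,r)$ has determinant one and sends $(-\lambda u,1)$ to $e_{n+1}$. The orthogonal projection of $TK_i$ onto $\R^n$ is $(x+\lambda ut^T)C_i$. Hence \eqref{eq:proj}, in dimension $n+1$, gives
\begin{equation*}
  \Phi(x+\lambda ut^T)=(n+1)V(TK_1,\ldots,TK_n,[0,e_{n+1}])=h_{\Pi(K_1,\ldots,K_n)}(-\lambda u,1),
\end{equation*}
which is convex in $\lambda$.
\end{Proof}

\subsection{The rearrangement inequality}

We use the Rogers--Brascamp--Lieb--Luttinger inequality in Christ's form \cite{Christ}, and only for indicator functions; see also \cite[Theorem 4.1]{CEFPP}.

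\begin{theorem}\label{thm:RBLL}
If $L\subseteq(\R^n)^N$ is Steiner convex and $f_1,\ldots,f_N\geq0$ are integrable on $\R^n$, then
\begin{equation*}
  \int_L\prod_{j=1}^Nf_j(x_j)\,dx\leq\int_L\prod_{j=1}^Nf_j^*(x_j)\,dx.
\end{equation*}
\end{theorem}

\section{Random mixed projection bodies}\label{sec:proof}

\begin{Proof}{Proof of Theorem \ref{thm:main}}
Regard $C_1,\ldots,C_{n-1}$ as subsets of $\R^m\times\{0\}\subseteq\R^{m+1}$, and let $C_n=[0,e_{m+1}]$. For an $n\times m$ matrix $x$ and $y\in\R^n$, the matrix $[x\ y]$ maps $C_i$ onto $xC_i$ when $i<n$, and it maps $C_n$ onto $[0,y]$. By \eqref{eq:polar}, the set
\begin{equation*}
  L=\bigl\{[x\ y]:\ y\in\Pi^{\circ}(xC_1,\ldots,xC_{n-1})\bigr\}
\end{equation*}
is thus the set $\{\Phi\leq1/n\}$ of Lemma~\ref{lem:convex}, so it is Steiner convex.

Let $\rho$ be the density of $\nu$. If $\rho$ is integrable, then $\rho^*=\rho$ almost everywhere, and Theorem~\ref{thm:RBLL} with $N=m+1$ gives
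\begin{equation}\label{eq:key}
  \int_L f_1(x_1)\cdots f_m(x_m)\,\rho(y)\,dx\,dy
  \leq
  \int_L f_1^*(x_1)\cdots f_m^*(x_m)\,\rho(y)\,dx\,dy.
\end{equation}
Otherwise, apply this to $\min\{\rho,r\}\mathbf 1_{rB_2^n}$ and let $r\to\infty$; then \eqref{eq:key} follows by monotone convergence. By Tonelli's theorem, the two sides of \eqref{eq:key} are the two expectations in Theorem~\ref{thm:main}.
\end{Proof}

\begin{Proof}{Proof of Theorem \ref{thm:ext}}
With $L$ as above, append $k$ columns and let
\begin{equation*}
  L^{(k)}=\bigl\{[x\ y_1\cdots y_k]:\ [x\ y_i]\in L\text{ for }i=1,\ldots,k\bigr\}.
\end{equation*}
This set is closed, and each of its fibers is an intersection of $k$ origin-symmetric convex sets. So it is Steiner convex. The left side of the desired inequality is the integral of $\prod_jf_j(x_j)\prod_i\rho(y_i)$ over $L^{(k)}$, and the right side is the same integral with all functions rearranged. Apply Theorem~\ref{thm:RBLL} with $N=m+k$.
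\end{Proof}

\begin{Remark}\rm
Without an extra column, Lemma~\ref{lem:convex} and Theorem~\ref{thm:RBLL} give
\begin{equation*}
  \mathbb P\bigl(V(\bm XC_1,\ldots,\bm XC_n)\leq\alpha\bigr)
  \leq
  \mathbb P\bigl(V(\bm X^{\hash}C_1,\ldots,\bm X^{\hash}C_n)\leq\alpha\bigr)
\end{equation*}
for non-empty compact convex sets $C_1,\ldots,C_n\subseteq\R^m$ and all $\alpha\geq 0$. Integrating the complementary probabilities in $\alpha$ yields the inequality for expected mixed volumes in \cite{PPT}. Theorem~\ref{thm:main} for a probability measure $\nu$ is the case of this same comparison with $m+1$ columns and $C_n=[0,e_{m+1}]$.
\end{Remark}

\section{A proof of the rearrangement inequality}\label{sec:RBLL}

This section is included only to make the note self-contained. The sliding of intervals and the choice of directions follow the ideas of \cite{BLL}, and \eqref{eq:Anderson} is a case of Anderson's inequality \cite{Anderson}.

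\begin{Proof}{Proof of Theorem \ref{thm:RBLL}}
Write $J(A_1,\ldots,A_N)=|L\cap(A_1\times\cdots\times A_N)|$. By \eqref{eq:layer} and Tonelli's theorem, it suffices to prove that
\begin{equation}\label{eq:sets}
  J(A_1,\ldots,A_N)\leq J(A_1^*,\ldots,A_N^*)
\end{equation}
for Borel sets of finite measure. By monotone convergence we may assume that they lie in a ball $D=RB_2^n$. For Borel subsets of $D$ we have
\begin{equation}\label{eq:Lip}
  J(A_1,\ldots,A_N)\leq J(A_1',\ldots,A_N')+|D|^{N-1}\sum_{j=1}^N|A_j\setminus A_j'|.
\end{equation}

\smallskip\noindent\emph{Step 1: dimension one.}
Here $L\subseteq\R^N$ is closed, convex and origin-symmetric. Let $Q$ be a compact origin-symmetric box, $c\in\R^N$ and $0\leq\lambda\leq1$. If $M=L\cap(c+Q)$, then $L\cap(\lambda c+Q)$ contains $\frac{1+\lambda}2M+\frac{1-\lambda}2(-M)$. The Brunn--Minkowski inequality therefore gives
\begin{equation}\label{eq:Anderson}
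  |L\cap(c+Q)|\leq|L\cap(\lambda c+Q)|.
\end{equation}

By \eqref{eq:Lip}, both sides of \eqref{eq:sets} are continuous under approximation in measure. So we may assume that each $A_j$ is a finite union of disjoint compact intervals. Keep the lengths of all the intervals fixed and multiply their midpoints by a common factor $\lambda$. Decrease $\lambda$ from $1$ until two intervals of the same set touch, or until $\lambda=0$ if this never happens. Throughout, $A_1\times\cdots\times A_N$ is a union of non-overlapping boxes, each moving as in \eqref{eq:Anderson}. Hence $J$ has not decreased, and no $|A_j|$ has changed. Merge the intervals that touch and repeat. Each merger lowers the number of intervals, so the process ends with every set a single centered interval. This proves \eqref{eq:sets} for $n=1$.

\smallskip\noindent\emph{Step 2: one Steiner symmetrization.}
For $u\in S^{n-1}$, $w\in u^\perp$ and a Borel set $A\subseteq D$, let $A_w=\{s\in\R:w+su\in A\}$. The Steiner symmetral $S_uA\subseteq D$ is the Borel set with sections $(S_uA)_w=(A_w)^*$, and $|S_uA|=|A|$. Fubini's theorem and Step~1, applied to each fiber $L_{u,\omega}$, give
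\begin{equation}\label{eq:Steiner}
  J(A_1,\ldots,A_N)=\int_{(u^\perp)^N}\Bigl|L_{u,\omega}\cap\prod_{j=1}^N(A_j)_{\omega_j}\Bigr|\,d\omega
  \leq J(S_uA_1,\ldots,S_uA_N).
\end{equation}

\smallskip\noindent\emph{Step 3: passing to balls.}
For a Borel set $A\subseteq D$, put $E=A\setminus A^*$, $F=A^*\setminus A$ and $\delta(A)=|E|=|F|$. The sections of $S_uA$ and $A^*$ are concentric intervals, so
\begin{equation*}
  |(S_uA\setminus A^*)_w|=(|E_w|-|F_w|)_+=|E_w|-\min\{|E_w|,|F_w|\}.
\end{equation*}
For $z\in\R u$ the minimum is at least $|((E+z)\cap F)_w|$. Integrating in $w$, we get
\begin{equation*}
  \delta(S_uA)\leq\delta(A)-|(E+z)\cap F|\qquad\text{for all }z\in\R u.
\end{equation*}
The function $z\mapsto|(E+z)\cap F|$ on $\R^n$ vanishes outside $2D$ and has integral $\delta(A)^2$. Thus no Steiner symmetrization increases $\delta(A)$, and some symmetrization lowers it by at least $\delta(A)^2/|2D|$.

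Now symmetrize all $N$ sets repeatedly, each time in one common direction chosen in this way for the set with the largest $\delta$. Each step lowers $\sum_j\delta(A_j)$ by at least $\max_j\delta(A_j)^2/|2D|$, so $\max_j\delta(A_j)$ tends to $0$ along the process. By \eqref{eq:Steiner}, $J$ never decreases. Then \eqref{eq:Lip}, with $A_j'=A_j^*$, gives \eqref{eq:sets} in the limit.
\end{Proof}

\begin{thebibliography}{99}

\bibitem{Anderson} T.~W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, \emph{Proc. Amer. Math. Soc.} 6 (1955), 170--176.

\bibitem{BLL} H.~J. Brascamp, E.~H. Lieb and J.~M. Luttinger, A general rearrangement inequality for multiple integrals, \emph{J. Funct. Anal.} 17 (1974), 227--237.

\bibitem{Christ} M.~Christ, Estimates for the $k$-plane transform, \emph{Indiana Univ. Math. J.} 33 (1984), 891--910.

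\bibitem{CEFPP} D.~Cordero-Erausquin, M.~Fradelizi, G.~Paouris and P.~Pivovarov, Volume of the polar of random sets and shadow systems, \emph{Math. Ann.} 362 (2015), 1305--1325.

\bibitem{HL} J.~Haddad and M.~Ludwig, Affine fractional Sobolev and isoperimetric inequalities, \emph{J. Differential Geom.} 129 (2025), 695--724.

\bibitem{Lutwak} E.~Lutwak, Mixed projection inequalities, \emph{Trans. Amer. Math. Soc.} 287 (1985), 91--105.

\bibitem{MS} F.~Mar\'in Sola, On general versions of the Petty projection inequality, arXiv:2503.00949.

\bibitem{MY} E.~Milman and A.~Yehudayoff, Sharp isoperimetric inequalities for affine quermassintegrals, \emph{J. Amer. Math. Soc.} 36 (2023), 1061--1101.

\bibitem{PP12} G.~Paouris and P.~Pivovarov, A probabilistic take on isoperimetric-type inequalities, \emph{Adv. Math.} 230 (2012), 1402--1422.

\bibitem{PP17} G.~Paouris and P.~Pivovarov, Randomized isoperimetric inequalities, in \emph{Convexity and Concentration}, IMA Vol. Math. Appl. 161, Springer, 2017, 391--425.

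\bibitem{PPT} G.~Paouris, P.~Pivovarov and K.~Tatarko, Empirical forms of the Petty projection inequality, arXiv:2501.00253.

\bibitem{Petty} C.~M. Petty, Isoperimetric problems, in \emph{Proceedings of the Conference on Convexity and Combinatorial Geometry (Norman, 1971)}, University of Oklahoma, 1972, 26--41.

\bibitem{Rogers} C.~A. Rogers, A single integral inequality, \emph{J. London Math. Soc.} 32 (1957), 102--108.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded edition, Cambridge University Press, 2014.

\bibitem{Shephard} G.~C. Shephard, Shadow systems of convex sets, \emph{Israel J. Math.} 2 (1964), 229--236.

\end{thebibliography}

\end{document}
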